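\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\newcommand{\uG}{\underline{G}}
\newcommand{\uR}{\underline{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{{\bf A Short Proof of the Collapse Theorem for\\ Holographic Algorithms with Matchgates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A holographic algorithm encodes a variable with $k$ values on $\ell$ wires of a planar graph, using a basis of size $\ell$. Cai and Fu proved that, in the presence of a full rank generator, size 1 suffices for $k=3$ and size 2 suffices for $k=4$. Chen and Xia extended this to all $k$. We give a short proof that removes one wire at a time. If the rows of a matchgate signature are linearly dependent, then one application of the Matchgate Identities shows that some output can be fixed to a constant, and gives an explicit matchgate that undoes this. The proof needs no search for an invertible submatrix, no Group Property, and no canonical form.
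\end{abstract}

\section{Introduction}

Valiant's holographic algorithms \cite{Valiant} solve counting problems by reducing them to weighted perfect matchings in planar graphs. The local constraints are realized by graph fragments called matchgates, after a linear transformation. On a domain of size $k$ the transformation is a $2^\ell\times k$ matrix $M$, called a basis of size $\ell$. The definition puts no bound on $\ell$. To understand what these algorithms can do, one must therefore know whether large bases are ever needed.

Cai and Lu \cite{CL} showed that size 1 suffices for every non-trivial holographic algorithm on domain size 2. Fu and Yang \cite{FY} extended this to bases of rank 2 on any domain. Cai and Fu \cite{CF} then treated algorithms with a generator of full rank. On domain size 3 such an algorithm is trivial or collapses to size 1. On domain size 4, with a basis of rank 4, it collapses to size 2. Chen \cite{Chen} and Xia \cite{Xia} obtained collapse theorems for all domain sizes. Some hypothesis is necessary: Liu and Meng \cite{LM} recently showed that the size required in general is unbounded, even on domain size 3.

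These proofs follow two routes. Cai and Fu use a series of minimal Hamming distance arguments to locate an invertible submatrix indexed by subcubes, and then invert it by a Group Property of matchgates. Chen carries out this plan in general. He proves a rank rigidity theorem using wedge products of columns, then a cluster existence theorem, and then a Group Property adapted from \cite{LX}. Xia instead passes to the weighted graph whose Pfaffians give the signature. He determines how five kinds of elementary transformations act on a matchgate, and uses them to reach a canonical form.

In this paper we prove the theorems of Cai and Fu without any of these steps. Let $V$ be the column space of a non-zero matchgate signature. If $V$ is not the whole space, then it is not invariant under some signed bit flip $f$. The Matchgate Identities turn a witness of this into a linear combination $c$ of signed flips such that $cf$ is the identity on $V$. Now $f$ reads only those coordinates in which one bit has a prescribed value, and $c$ is itself a matchgate signature. So that bit can be removed from the basis, and we repeat.

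The argument does not involve the domain size. It also proves the results of \cite{CL,FY}, which \cite{CF} needs for domain size 3, as well as the fact that the rank of a non-zero matchgate signature is a power of two \cite{Chen,Xia}. We quote only the Holant Theorem and the characterization of matchgate signatures by the Matchgate Identities. Both are also assumed in \cite{CF,Chen,Xia}.

Our tools are not new. The signed flips are the creation and annihilation operators of Jordan and Wigner \cite{JW}; for their connection with matchgates see \cite{Knill,LMN}. Lemma~\ref{operator} is a rectangular version of a criterion for Gaussian operators given by Bravyi \cite{Bravyi}, and Lemma~\ref{linear} is classical in the language of pure spinors \cite{Chevalley}. We prove both. Annihilators of pure spinors are used in \cite{LM} to construct matchgate covers of a basis. The idea of absorbing a transducer into the recognizers comes from \cite{CL,CF}, and stating collapse in terms of a cover, as in Theorem~\ref{collapse}, is due to Xia \cite{Xia}. Our contribution is the direct proof of Lemma~\ref{onebit}, and the observation that it replaces the structure theory in the earlier proofs.

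Sections 2 and 3 collect definitions and elementary facts. Section 4 contains the proof. In Section 5 we read off the theorems on domain size 3 and 4. A small example in the appendix shows why a full rank generator is assumed.

\section{Background and Notations}

\subsection{Background}

We work over $\mathbb{C}$ and follow the conventions of \cite{CF}. We write $\col(A)$ for the column space of a matrix $A$, and $A^\top$ for its transpose.

A \emph{matchgate} with $m$ inputs and $\ell$ outputs is an edge-weighted graph drawn without crossings in a rectangle. It has $m$ input nodes on the left side and $\ell$ output nodes on the right side, each numbered from top to bottom. Its \emph{standard signature} is the $2^\ell\times 2^m$ matrix $A$ defined as follows. For $\alpha\in\{0,1\}^\ell$ and $\beta\in\{0,1\}^m$, delete the outputs marked 1 by $\alpha$ and the inputs marked 1 by $\beta$. The entry $A^\alpha_\beta$ in row $\alpha$ and column $\beta$ is the sum, over the perfect matchings of what remains, of the product of the edge weights.

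Standard signatures are closed under tensor product: place one matchgate above the other. They are closed under matrix product: join the outputs of one to the inputs of the other by edges of weight 1.

A single edge of weight 1 from an input to an output has signature $I_2$. An edge of weight 1 with exactly one external end has signature $u_0=(1,0)$ or $u_0^\top$. An isolated external node has signature $u_1=(0,1)$ or $u_1^\top$. Hence the \emph{pin}
\[
P_{i,b}=I_2^{\otimes(i-1)}\otimes u_b\otimes I_2^{\otimes(\ell-i)}
\qquad(1\le i\le \ell,\ b\in\{0,1\})
\]
and its transpose are standard signatures. Note that $P_{i,b}A$ consists of the rows $\alpha$ of $A$ with $\alpha_i=b$.

\begin{definition}
A \emph{basis} of size $\ell$ on domain size $k$ is a $2^\ell\times k$ matrix $M$, of any rank. A \emph{generator signature} of arity $n$ is a column vector $G$ of dimension $k^n$. It is \emph{realizable} on $M$ if $\uG=M^{\otimes n}G$ is a standard signature. A \emph{recognizer signature} of arity $n$ is a row vector $R$ of dimension $k^n$. It is \emph{realizable} on $M$ if $R=\uR M^{\otimes n}$ for some standard signature $\uR$.
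\end{definition}

A holographic algorithm uses finitely many generators and recognizers, all realizable on one basis. An instance is a planar network of these in which every edge joins a generator to a recognizer. Its \emph{Holant} is the sum, over all assignments of domain values to the edges, of the product of the resulting signature entries. By the Holant Theorem \cite{Valiant}, this value does not change when every $G$ and $R$ is replaced by $\uG$ and $\uR$. It is therefore a weighted count of perfect matchings in a planar graph.

\subsection{Matrix Form of Signatures}

For a generator $G$ of arity $n$ and $1\le t\le n$, let $G(t)$ be the $k\times k^{n-1}$ matrix that takes the $t$-th argument of $G$ as row index and the other arguments as column index. Define $\uG(t)$ in the same way, treating each block of $\ell$ bits as one argument. Then $\uG=M^{\otimes n}G$ reads
\begin{equation}\label{form}
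\uG(t)=M\,G(t)\,(M^\top)^{\otimes(n-1)}.
\end{equation}
In particular $\col(\uG(t))\subseteq\col(M)$.

\begin{lemma}\label{block}
If $G$ is realizable on $M$, then up to the order of its columns, $\uG(t)$ is a standard signature with $\ell$ outputs.
\end{lemma}
\begin{proof}
Take a matchgate for $\uG$. Slide the nodes before block $t$ along the top of the rectangle to the left side, and those after block $t$ along the bottom. They become inputs, and block $t$ stays in place.
\end{proof}

\subsection{Matchgate Identities}

Let $e_i$ be the bit string whose only 1 is in position $i$, and let $\oplus$ denote bitwise addition modulo 2. Given a $2^\ell\times 2^m$ matrix $A$, put
\[
\Gamma^{\alpha_1\cdots\alpha_\ell\beta_m\cdots\beta_1}=A^\alpha_\beta .
\]
For a matchgate, this lists the external nodes in clockwise order. We say that $A$ satisfies the \emph{Parity Condition} if all strings $\sigma$ with $\Gamma^\sigma\ne0$ have Hamming weights of the same parity.

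\begin{theorem}[see \cite{CG}]\label{MGI}
$A$ is a standard signature if and only if it satisfies the Parity Condition and the following \emph{Matchgate Identities}. For all $\sigma,\tau\in\{0,1\}^{\ell+m}$, if $z_1<\cdots<z_w$ are the positions where $\sigma$ and $\tau$ differ, then
\begin{equation}\label{mgi}
\sum_{i=1}^{w}(-1)^i\,\Gamma^{\sigma\oplus e_{z_i}}\,\Gamma^{\tau\oplus e_{z_i}}=0 .
\end{equation}
\end{theorem}

\section{Degenerate and Full Rank Signatures}

\begin{definition}
A generator $G$ on domain size $k\ge2$ is \emph{degenerate} if $G=\gamma_1\otimes\cdots\otimes\gamma_n$ for some $\gamma_t\in\mathbb{C}^k$. It has \emph{full rank} if $\rank G(t)=k$ for some $t$.
\end{definition}

\begin{lemma}\label{easy}
{\rm (a)} $G$ is degenerate if and only if $\rank G(t)\le1$ for all $t$.
{\rm (b)} If $\rank M=k$, then $\rank\uG(t)=\rank G(t)$.
\end{lemma}
\begin{proof}
(a) Necessity is clear. Conversely, let $\pi_t$ be a projection onto a line containing $\col(G(t))$. Then $G=(\pi_1\otimes\cdots\otimes\pi_n)G$ lies in the tensor product of these lines. (b) In (\ref{form}), $M$ is injective and $(M^\top)^{\otimes(n-1)}$ is surjective.
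\end{proof}

When all generators are degenerate, the Holant is a product with one factor for each recognizer in the instance. This is the \emph{trivial} case, in which no matchgates are needed.

\section{A New Proof for Basis Collapse}

Let
$Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$E_0=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $E_1=E_0^\top$.
Let $\F_\ell$ be the set of the $2\ell$ \emph{signed flips}
\[
f_{i,b}=Z^{\otimes(i-1)}\otimes E_b\otimes I_2^{\otimes(\ell-i)}
\qquad(1\le i\le\ell,\ b\in\{0,1\}).
\]
Thus $f_{i,b}$ kills the coordinate vector indexed by $\alpha$ if $\alpha_i\ne b$. Otherwise it flips bit $i$ and multiplies by $(-1)^{\alpha_1+\cdots+\alpha_{i-1}}$. We have $f_{i,b}^\top=f_{i,1-b}$. From $Z^2=I_2$, $ZE_b=-E_bZ$, $E_b^2=0$ and $E_0E_1+E_1E_0=I_2$ we get, for $f,h\in\F_\ell$,
\begin{equation}\label{car}
fh+hf=\begin{cases}I&\text{if }h=f^\top,\\0&\text{otherwise.}\end{cases}
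\end{equation}

We first write all the Matchgate Identities as one matrix equation.

\begin{lemma}\label{operator}
A $2^\ell\times2^m$ matrix $A$ satisfying the Parity Condition is a standard signature if and only if
\begin{equation}\label{op}
\sum_{f\in\F_\ell}fA\otimes f^\top A=\sum_{h\in\F_m}Ah\otimes Ah^\top .
\end{equation}
\end{lemma}
\begin{proof}
Consider the entry in row $(\alpha,\alpha')$ and column $(\beta,\beta')$. Let $\alpha,\alpha'$ differ at $p_1<\cdots<p_d$, and let $\beta,\beta'$ differ at $q_1<\cdots<q_{d'}$. A flip and its transpose change the same bit in opposite directions. So only positions of disagreement contribute to (\ref{op}). Each contributes once, with a factor $-1$ for every earlier disagreement. The entry of (\ref{op}) therefore reads
\[
\sum_{i=1}^{d}(-1)^{i-1}A^{\alpha\oplus e_{p_i}}_{\beta}A^{\alpha'\oplus e_{p_i}}_{\beta'}
=\sum_{j=1}^{d'}(-1)^{j-1}A^{\alpha}_{\beta\oplus e_{q_j}}A^{\alpha'}_{\beta'\oplus e_{q_j}} .
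\]
These are the products occurring in (\ref{mgi}) for $\sigma=\alpha\beta_m\cdots\beta_1$ and $\tau=\alpha'\beta'_m\cdots\beta'_1$. There they carry the signs $(-1)^i$ and $(-1)^{d+d'+1-j}$. If $d+d'$ is even, the two equations are the same. If $d+d'$ is odd, every product vanishes by the Parity Condition, so both equations hold. Now apply Theorem~\ref{MGI}.
\end{proof}

\begin{lemma}\label{linear}
Every linear combination $c=\sum_{f\in\F_\ell}\lambda_f f^\top$ is a standard signature, and it satisfies $fc+cf=\lambda_fI$ for all $f\in\F_\ell$.
\end{lemma}
\begin{proof}
The equation is immediate from (\ref{car}). It gives $2c^2=\sum_f\lambda_f(f^\top c+cf^\top)=\mu I$, where $\mu=\sum_f\lambda_f\lambda_{f^\top}$. It also gives
\begin{align*}
\sum_f fc\otimes f^\top c
&=\sum_f(\lambda_fI-cf)\otimes(\lambda_{f^\top}I-cf^\top)\\
&=\mu\,I\otimes I-I\otimes c^2-c^2\otimes I+\sum_f cf\otimes cf^\top .
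\end{align*}
The first three terms cancel, so $c$ satisfies (\ref{op}). The Parity Condition holds because each flip changes exactly one bit.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{onebit}
Let $A$ be a standard signature with $\ell$ outputs and $0<\rank A<2^\ell$. Then $A=TPA$ for some pin $P$ and some standard signature $T$ with $\ell-1$ inputs and $\ell$ outputs.
\end{lemma}
\begin{proof}
The matrix $f_{i,b}^\top f_{i,b}=P_{i,b}^\top P_{i,b}$ is the projection onto the coordinates with $\alpha_i=b$. So a non-zero subspace invariant under all flips contains a coordinate vector, and then, by flipping bits, contains all of them. Hence $\col(A)$ is not invariant under some flip $f_{i,b}$. That is, there are a row vector $y$ and a column vector $x$ with
\[
yA=0,\qquad y f_{i,b}Ax=1 .
\]
Multiply (\ref{op}) by $y\otimes I$ on the left and by $x\otimes I$ on the right. The right-hand side vanishes, and we obtain
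\[
cA=0,\qquad\text{where}\quad c=\sum_{f\in\F_\ell}(yfAx)\,f^\top .
\]
By Lemma~\ref{linear}, $f_{i,b}\,c+c\,f_{i,b}=I$, so $A=c\,f_{i,b}A$. For $P=P_{i,b}$ we have $f_{i,b}=f_{i,b}P^\top P$. Thus $A=TPA$ with
\[
T=c\,f_{i,b}\,P^\top .
\]
Both $c$ and $f_{i,b}$ are standard signatures by Lemma~\ref{linear}, and so is $P^\top$. Hence so is $T$.
\end{proof}

\begin{theorem}\label{collapse}
Let $A\ne0$ be a standard signature with $\ell$ outputs, and let $M$ be a $2^\ell\times k$ basis with $\col(M)\subseteq\col(A)$. Then $\rank A=2^s$ for some integer $s\ge 0$, and $M$ has a $2^s\times k$ submatrix $M'$ such that every generator or recognizer realizable on $M$ is realizable on $M'$.
\end{theorem}
\begin{proof}
We use induction on $\ell$. If $\rank A=2^\ell$, as is the case when $\ell=0$, take $M'=M$. Otherwise take $P$ and $T$ from Lemma~\ref{onebit}. Since $TP$ is the identity on $\col(A)$, we have $\rank PA=\rank A$ and $M=TPM$. If $\uG=M^{\otimes n}G$ and $R=\uR M^{\otimes n'}$, with $\uG$ and $\uR$ standard signatures, then
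\[
(PM)^{\otimes n}G=P^{\otimes n}\uG,\qquad R=(\uR\,T^{\otimes n'})(PM)^{\otimes n'} .
\]
Both $P^{\otimes n}\uG$ and $\uR\,T^{\otimes n'}$ are standard signatures. So everything realizable on $M$ is realizable on its submatrix $PM$. Finally, $PA$ is a standard signature with $\ell-1$ outputs and $\col(PM)\subseteq\col(PA)$, so the induction hypothesis applies to $PA$ and $PM$.
\end{proof}

\begin{coro}\label{main}
Suppose that $G$ is realizable on $M$ and $\rank\uG(t)=\rank M>0$ for some $t$. Then $\rank M=2^s$ for some integer $s$, and all signatures realizable on $M$ are realizable on one $2^s\times k$ submatrix $M'$ of $M$.
\end{coro}
\begin{proof}
By (\ref{form}), $\col(\uG(t))=\col(M)$. Apply Theorem~\ref{collapse} to the standard signature $A$ given by Lemma~\ref{block}.
\end{proof}

\begin{remark}\label{efficient}
The collapse in Corollary~\ref{main} is efficient: it takes a number of arithmetic operations polynomial in the number of entries of $M$ and of the given signatures and standard signatures. Indeed $\col(A)=\col(M)$ in each of the at most $\ell$ rounds. So we may let $y$ range over a basis of the left null space of $M$, let $v=Ax$ range over the columns of $M$, and let $f$ range over $\F_\ell$, until $yfv\neq0$. After scaling $y$, everything else is given by the displayed formulas.
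\end{remark}

\section{Collapse Theorems on Domain Size 3 and 4}

Throughout this section, a holographic algorithm uses recognizers $R_1,\dots,R_r$ and generators $G_1,\dots,G_g$, all realizable on a $2^\ell\times k$ basis $M$.

\subsection{A Collapse Theorem on Domain Size 3}

We begin with bases of rank at most 2, for any $k$. The following statement covers the collapse theorems of \cite{CL,FY}.

\begin{theorem}\label{ranktwo}
Suppose that $\rank M\le2$. One can efficiently find generators $G'_1,\dots,G'_g$ whose substitution for $G_1,\dots,G_g$ preserves the Holant of every instance, and decide which of the following cases holds.
\begin{enumerate}
\item All $G'_j$ are degenerate. Then the Holant is trivial to compute.
\item Some $G'_j$ is not degenerate. Then one can efficiently find a $2\times k$ basis, of size 1, on which $R_1,\dots,R_r$ and $G_1,\dots,G_g$ are all realizable.
\end{enumerate}
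\end{theorem}
\begin{proof}
By Gaussian elimination, find a $k\times2^\ell$ matrix $N$ with $MNM=M$. Put $G'_j=N^{\otimes n_j}\uG_j$, where $n_j$ is the arity of $G_j$. Then $M^{\otimes n_j}G'_j=(MNM)^{\otimes n_j}G_j=\uG_j$. By the Holant Theorem, the substitution preserves the Holant. Lemma~\ref{easy}(a) decides between the two cases. In the second case, there are $j$ and $t$ with
\[
2\le\rank G'_j(t)\le\rank\uG_j(t)\le\rank M\le2,
\]
where the middle two inequalities come from (\ref{form}), applied to $N$ and to $M$. Corollary~\ref{main} and Remark~\ref{efficient} finish the proof.
\end{proof}

\begin{theorem}[Cai and Fu \cite{CF}]\label{three}
On domain size 3, no generator of full rank is realizable on a basis of rank 3. Consequently, the conclusion of Theorem~\ref{ranktwo} holds for every holographic algorithm on domain size 3 with a generator of full rank. Such an algorithm is trivial or can be simulated on a basis of size 1.
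\end{theorem}
\begin{proof}
Suppose that $G$ is realizable on $M$ and $\rank G(t)=\rank M=3$. Then $\rank\uG(t)=3$ by Lemma~\ref{easy}(b). This contradicts Corollary~\ref{main}, since 3 is not a power of two. So a full rank generator forces $\rank M\le2$.
\end{proof}

\subsection{A Collapse Theorem on Domain Size 4}

As in \cite[Section 5.3]{CF}, the basis here has rank 4.

\begin{theorem}[Cai and Fu \cite{CF}]\label{four}
Let $k=4$ and $\rank M=4$. If some $G_j$ has full rank, then $R_1,\dots,R_r$ and $G_1,\dots,G_g$ are all realizable on one basis of size 2.
\end{theorem}
\begin{proof}
By Lemma~\ref{easy}(b), $\rank\uG_j(t)=4=\rank M$ for some $t$. Corollary~\ref{main} applies with $s=2$.
\end{proof}

\begin{remark}
The same argument works on every domain size $k$. If a generator of full rank is realizable on a basis of rank $k$, then $k$ is a power of two and the basis collapses to size $\log_2k$, as shown in \cite{Chen,Xia}.
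\end{remark}

\begin{thebibliography}{99}

\bibitem{Bravyi}
S.~Bravyi. Lagrangian representation for fermionic linear optics. \emph{Quantum Information and Computation} 5 (2005). arXiv:quant-ph/0404180.

\bibitem{CF}
J.-Y.~Cai and Z.~Fu. A collapse theorem for holographic algorithms with matchgates on domain size at most 4. \emph{Information and Computation} 239 (2014). arXiv:1305.1409.

\bibitem{CG}
J.-Y.~Cai and A.~Gorenstein. Matchgates revisited. \emph{Theory of Computing} 10(7) (2014), 167--197.

\bibitem{CL}
J.-Y.~Cai and P.~Lu. Holographic algorithms: The power of dimensionality resolved. \emph{Theoretical Computer Science} 410 (2009), 1618--1628.

\bibitem{Chen}
S.~Chen. Basis collapse for holographic algorithms over all domain sizes. In \emph{STOC 2016}. arXiv:1511.00778.

\bibitem{Chevalley}
C.~Chevalley. \emph{The Algebraic Theory of Spinors}. Columbia University Press, 1954.

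\bibitem{FY}
Z.~Fu and F.~Yang. Holographic algorithms on bases of rank 2. arXiv:1303.7361, 2013.

\bibitem{JW}
P.~Jordan and E.~Wigner. \"Uber das Paulische \"Aquivalenzverbot. \emph{Zeitschrift f\"ur Physik} 47 (1928), 631--651.

\bibitem{Knill}
E.~Knill. Fermionic linear optics and matchgates. arXiv:quant-ph/0108033, 2001.

\bibitem{LMN}
J.~M.~Landsberg, J.~Morton and S.~Norine. Holographic algorithms without matchgates. \emph{Linear Algebra and its Applications} 438 (2013). arXiv:0904.0471.

\bibitem{LX}
A.~Li and M.~Xia. A theory for Valiant's matchcircuits. In \emph{STACS 2008}.

\bibitem{LM}
C.~Liu and B.~Meng. When matchgate base collapse fails: A qutrit trichotomy and unbounded exact width. arXiv:2610.00079, 2026.

\bibitem{Valiant}
L.~G.~Valiant. Holographic algorithms. \emph{SIAM Journal on Computing} 37 (2008), 1565--1594.

\bibitem{Xia}
M.~Xia. Base collapse of holographic algorithms. In \emph{STOC 2016}. arXiv:1511.01230.

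\end{thebibliography}

\section*{Appendix}

In \cite{CF} the full rank generator is a standing assumption, which is not repeated in the final statement on domain size 3. The following example shows that it cannot be omitted there. Nothing above depends on it, and a much stronger result is proved in \cite{LM}.

Let $M$ be the $4\times3$ basis whose columns are the coordinate vectors indexed by $00$, $10$, $01$. Writing signatures of arity 2 as matrices, let
\[
G_1=\operatorname{diag}(1,1,0),\qquad G_2=\operatorname{diag}(1,0,1),\qquad R=I_3 .
\]
Then $\uG_1$ is supported on $\{0000,1010\}$ and $\uG_2$ on $\{0000,0101\}$. Also $R=\uR M^{\otimes2}$, where $\uR$ is $1$ at $0000$, $1010$, $0101$, is $-1$ at $1111$, and is $0$ elsewhere. For a vector on four bits supported on strings of even weight, (\ref{mgi}) reduces to
\[
\Gamma^{0000}\Gamma^{1111}-\Gamma^{1100}\Gamma^{0011}+\Gamma^{1010}\Gamma^{0101}-\Gamma^{1001}\Gamma^{0110}=0 .
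\]
All three vectors satisfy this, so $G_1$, $G_2$ and $R$ are realizable on $M$.

Put $B_j=G_jR$. The trace of any product of the $B_j$ is the Holant of a cycle, and
\[
\tr B_j=\tr B_j^2=2\quad(j=1,2),\qquad \tr(B_1B_2)=\tr\bigl((B_1B_2)^2\bigr)=1 .
\]
Consider any replacement signatures with the same Holant values. The first generator cannot be degenerate, since a matrix $B$ of rank at most 1 has $\tr B^2=(\tr B)^2$. If the replacements were realizable on a basis of size 1, the Holant Theorem would give $2\times2$ matrices $B_1,B_2$ with the traces above. The identity $2\det B=(\tr B)^2-\tr B^2$ would then give $\det B_1=\det B_2=1$ and $\det(B_1B_2)=0$, a contradiction.

\end{document}
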